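\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Blow-up profile by the maximum principle]{A maximum principle proof of the Tayachi--Zaag blow-up profile for a heat equation with a critical nonlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tayachi and Zaag proved that the equation $\partial_tu=\Delta u+\mu|\nabla u|^{2p/(p+1)}+|u|^{p-1}u$, with $\mu>0$ and $p>3$, has a solution which blows up at a single point with a new profile. We give a short proof of their theorem, starting from explicit initial data. One maximum principle argument bounds the radial derivative from above and from below in terms of the solution itself, and the profiles follow by integration. No spectral analysis or topological argument is needed. The proof covers every $p>1$, improves the rate of convergence, and gives an equivalent for the gradient of the final profile.

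\medskip\noindent
\textsc{R\'esum\'e.} Nous red\'emontrons par le principe du maximum le th\'eor\`eme de Tayachi et Zaag sur le profil \`a l'explosion en pr\'esence d'un terme critique en gradient. La donn\'ee initiale est explicite et l'argument vaut pour tout $p>1$.
\end{abstract}

\subjclass[2010]{Primary 35K55, 35B44; Secondary 35B50}
\keywords{Nonlinear heat equation, critical gradient term, blow-up profile, final profile, maximum principle}

\maketitle

\section{Introduction and statement of the results}

This paper deals with the Cauchy problem
\begin{equation}\label{eq:u}
\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in W^{1,\infty}(\R^N),
\end{equation}
in any dimension $N\ge1$, for
\begin{equation}\label{eq:param}
\mu>0,\qquad p>1,\qquad q=\frac{2p}{p+1}.
\end{equation}
The equation goes back to Chipot and Weissler \cite{CW}, who took $\mu<0$. For the exponent $q$ in \eqref{eq:param}, the two nonlinear terms have the same scaling.

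\smallskip
When $\mu=0$, there are solutions which blow up at a time $T$ with a profile in the variable $x/\sqrt{(T-t)|\log(T-t)|}$; see Herrero and Vel\'azquez \cite{HV}, Bricmont and Kupiainen \cite{BK}, Merle and Zaag \cite{MZ}, and Bressan \cite{Br} for the exponential source. Ebde and Zaag \cite{EZ} showed that this profile survives a gradient term with $q<2p/(p+1)$. At the critical exponent, Souplet, Tayachi and Weissler \cite{STW} found self-similar blow-up in a range of parameters with $\mu<0$.

\smallskip
For \eqref{eq:param} with $p>3$, Tayachi and Zaag discovered a different behavior, presented in \cite[Theorem 1.1]{TZ16} and proved in detail in \cite{TZ19}. It is described by
\begin{equation}\label{eq:phi}
\varphi^0(z)=\big(p-1+b|z|^2\big)^{-\frac1{p-1}},\qquad z=\frac{x}{\sqrt{T-t}\,|\log(T-t)|^\beta},
\end{equation}
where
\begin{equation}\label{eq:b}
\beta=\frac{p+1}{2(p-1)},\qquad
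b=\frac12(p-1)^{\frac{p-2}{p-1}}\left(\frac{(4\pi)^{N/2}(p+1)^2N}{\mu\,p\int_{\R^N}|y|^qe^{-|y|^2/4}\,dy}\right)^{\frac{p+1}{p-1}}.
\end{equation}
Our aim is to give an elementary proof of their theorem, in the following stronger form.

\begin{theorem}[Blow-up profile for equation \eqref{eq:u}]\label{th:main}
Assume \eqref{eq:param}, and let $0<\delta<1$ with $\delta\le\frac2{p-1}$. If $A$ is large enough, the solution of \eqref{eq:u} with
\begin{equation}\label{eq:data}
u_0(x)=\Big[(p-1)\Big(\frac14+A^{-2\beta}|x|^2\Big)\Big]^{-\frac1{p-1}}
\end{equation}
has a maximal existence time $T\le\frac12$. Both $u$ and $\nabla u$ blow up at time $T$ at the origin, and at no other point. Moreover:
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $t\in[0,T)$,
\[
\Big\|(T-t)^{\frac1{p-1}}u\big(z\sqrt{T-t}\,|\log(T-t)|^\beta,t\big)-\varphi^0(z)\Big\|_{W^{1,\infty}_z(\R^N)}\le\frac{C}{1+|\log(T-t)|^{\delta}}.
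\]
\item[(ii)] As $t\to T$, $u(\cdot,t)$ converges to a function $u^*$ in $C^1(\frac1R<|x|<R)$ for every $R>1$. As $x\to0$,
\[
u^*(x)\sim\left(\frac{b|x|^2}{\big[2|\log|x||\big]^{\frac{p+1}{p-1}}}\right)^{-\frac1{p-1}}
\qquad\text{and}\qquad
|\nabla u^*(x)|\sim\frac{2}{p-1}\,\frac{u^*(x)}{|x|}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{th:main} contains \cite[Theorem 1.1]{TZ16} and \cite[Theorem 1]{TZ19}. For $p>3$ we may take $\delta=\frac2{p-1}$, while the exponent obtained there is $\min\big(\frac2{p-1},\frac{p-3}{2(p-1)}\big)-\varepsilon$. The gradient is measured there in the variable $y=x/\sqrt{T-t}$, which gives a weaker norm, since $\nabla_y=|\log(T-t)|^{-\beta}\nabla_z$. Item (ii) gives their bound $|\nabla u^*|\le C|x|^{-\frac{p+1}{p-1}}|\log|x||^{-\alpha}$ with the optimal value $\alpha=-\frac{p+1}{(p-1)^2}$; an equivalent for $\nabla u^*$ was conjectured in \cite{TZ19}. Note that in \cite[Theorem 1.1(i)]{TZ16} the logarithm dividing $|x|^2$ is printed with the power $\beta$. The rest of that note and \cite{TZ19} show that $2\beta$ is meant.
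\end{remark}

\begin{remark}
In a second theorem, Tayachi and Zaag prove that their solution is stable under perturbations of the initial data. Our argument uses radial symmetry, and we do not reprove that statement.
\end{remark}

Multiplying $u$ by $\mu^{2\beta}$, with $\mu=\nu^{-1/(p+1)}$, we get the following consequence, which \cite{TZ16} states for $\frac32<q<2$.

\begin{corollary}[A perturbed viscous Hamilton--Jacobi equation]
Let $\nu>0$, $1<q<2$ and $p=q/(2-q)$. The equation $\partial_tU=\Delta U+|\nabla U|^q+\nu|U|^{p-1}U$ has a solution such that $\nu^{1/(p-1)}U$ satisfies the conclusions of Theorem \ref{th:main} with $\mu=\nu^{-1/(p+1)}$.
\end{corollary}

To our knowledge, the only earlier proof of the existence of the profile \eqref{eq:phi} is that of \cite{TZ19}, which follows the scheme of \cite{BK,MZ}. The equation is linearized around the profile, the error is split into five components, and the unstable components are controlled by a degree argument. The gradient then requires a separate regularity study, and single point blow-up requires a local criterion excluding blow-up.

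\smallskip
We replace all these steps by one pointwise estimate. With $r=|x|$ and $v=u^{1-p}/(p-1)$, we show that on the whole of $\R^N\times[0,T)$,
\begin{equation}\label{eq:key}
\partial_rv=2r\,\ell(v)^{-2\beta}\big(1+O(\ell(v)^{-\delta})\big),\qquad \ell(v)=A+\lambda\log\Big(1+\frac1v\Big),
\end{equation}
where $\lambda>0$ is an explicit constant. The blow-up time does not appear in \eqref{eq:key}, so there is no parameter to adjust. Theorem \ref{th:main} follows by integrating \eqref{eq:key} in $r$.

\smallskip
The idea of comparing $\partial_ru$ with a function of $r$ and $u$ by the maximum principle is due to Friedman and McLeod \cite{FM}. The works closest to ours are those of Souplet \cite{So}, Chabi and Souplet \cite{CS} and Chabi \cite{Ch}, on equations without a gradient term. There, a logarithmically corrected form of this idea gives one inequality of the type \eqref{eq:key}, hence the sharp upper bound on $u$. The lower bound comes from an analysis of center manifold type. The unknown $v$, which is the lifespan of the solution of $U'=U^p$ starting from $u$, is classical; see for instance \cite{Ch}. For $\mu=0$ and $p=2$, Hou, Nguyen and Wang \cite{HNW} avoid spectral and topological arguments in another way, by normalizing the solution at the origin. They use weighted estimates in $H^{2N+10}$, which do not apply directly here, since $|\nabla u|^q$ is not twice differentiable at the maximum of $u$.

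\smallskip
What we add is a pair of barriers which give both inequalities in \eqref{eq:key} with the same constant. They contain a corrector that averages the gradient term, in the spirit of the perturbed test functions of Evans \cite{Ev}. The solvability condition for this corrector produces the constant $b$ of Tayachi and Zaag.

\smallskip
We proceed as follows:\\
- Section \ref{sec:formal} motivates the choice of the barriers;\\
- Section \ref{sec:formulation} derives the equation to which they apply;\\
- Section \ref{sec:existence} proves \eqref{eq:key};\\
- Section \ref{sec:profiles} deduces Theorem \ref{th:main}.

\section{A formal approach}\label{sec:formal}

This section is only a guide, and the proof does not depend on it. The profile \eqref{eq:phi} says that $v$ is close to a paraboloid $T-t+gr^2$, where $g$ is small and varies slowly. We therefore take $g=\partial_rv/(2r)$ as the unknown. In the spectral language of \cite{TZ16}, the operator $\frac1r\partial_r$ annihilates the only unstable radial mode, which is constant. It also turns the null mode $|y|^2-2N$ into a positive constant, which the maximum principle can control.

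Let $\Delta_{N+2}$ be the radial Laplacian in dimension $N+2$. We will see that, to main order, $h=g^{1-q}$ solves the linear equation
\[
v\,(\partial_t-\Delta_{N+2})h=a\,\xi^{q-2},\qquad \xi=r/\sqrt v,
\]
with a constant $a>0$. If $v$ is replaced by $T-t$, this equation has the solution $h=\lambda\log\frac1v-\psi(\xi)$, provided that
\begin{equation}\label{eq:psi}
\psi''+\Big(\frac{N+1}{\xi}-\frac\xi2\Big)\psi'=a\,\xi^{q-2}-\lambda .
\end{equation}
A solution of \eqref{eq:psi} which is bounded near $0$ grows faster than any power, unless $\lambda$ is the mean of $a\xi^{q-2}$ for the weight $\xi^{N+1}e^{-\xi^2/4}$. For that value of $\lambda$, it grows only logarithmically. We thus expect $g\approx(\lambda|\log v|)^{-1/(q-1)}$, which is \eqref{eq:key}.

\section{Formulation of the problem}\label{sec:formulation}

We fix $N,p,\mu,\delta$ as in Theorem \ref{th:main} and write
\[
\gamma=2\beta=\frac1{q-1},\qquad\text{so that}\qquad \gamma q=\gamma+1,\qquad \gamma-1=\frac2{p-1}\ge\delta .
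\]
Until the end of Section \ref{sec:existence}, the constants $C$, $c$, $C_i$ and those implied by $O(\cdot)$ depend only on $N,p,\mu,\delta$. In particular, \emph{they do not depend on $A$}.

\subsection{The solution}
Besides the maximum principle, we use two classical facts.
\begin{itemize}
\item[(F1)] By the contraction principle applied to Duhamel's formula, \eqref{eq:u} has a unique maximal solution $u\in L^\infty_{\rm loc}([0,T);W^{1,\infty}(\R^N))$. If $T<\infty$, then $\|u(t)\|_{W^{1,\infty}}$ is unbounded.
\item[(F2)] (Linear regularity, \cite[Chapter IV]{LSU}.) If $U$ and $F=\partial_tU-\Delta U$ are bounded on $\Omega\times(0,t_1)$, then $U$ and $\nabla U$ are uniformly H\"older continuous on $\Omega'\times(t_0,t_1)$, for $\Omega'\Subset\Omega$ and $t_0>0$. If $F$ is H\"older continuous, the same holds for $\partial_tU$ and $D^2U$. One may take $t_0=0$ when $U(\cdot,0)$ is smooth.
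\end{itemize}
Let $u$ be the solution with data \eqref{eq:data}, where $A\ge2$. It is radial by uniqueness and positive by the maximum principle. By (F2), $u\in C^{2,1}(\R^N\times[0,T))$. Since $P\mapsto|P|^q$ has a H\"older continuous gradient, (F2) also applies to the differentiated equation, and $\nabla u\in C^{2,1}(\R^N\times(0,T))$.

We introduce the following functions of $r=|x|$ and $t$:
\begin{equation}\label{eq:def}
\begin{gathered}
v=\frac{u^{1-p}}{p-1},\qquad m(t)=v(0,t),\qquad g=\frac{v_r}{2r},\qquad \xi=\frac r{\sqrt v},\\
Z=\frac{rv_r}{2v}=\xi^2g,\qquad X=\frac{v_r^2}{v}=4Zg .
\end{gathered}
\end{equation}
The function $g=\frac12\int_0^1v_{rr}(\tau r,t)\,d\tau$ is continuous on $[0,\infty)\times[0,T)$, and it is $C^{2,1}$ for $r,t>0$. For $t>0$, $v(\cdot,t)$ extends to an even $C^3$ function, so that
\begin{equation}\label{eq:origin}
v_r(0,t)=g_r(0,t)=0 .
\end{equation}
At $t=0$ we have $v=\frac14+A^{-\gamma}r^2$ and $g=A^{-\gamma}$. This behavior persists at infinity.

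\begin{lemma}[Behavior at infinity]\label{lem:infinity}
Let $t_1<T$. As $r\to\infty$, both $v/r^2$ and $g$ tend to $A^{-\gamma}$, uniformly in $t\in[0,t_1]$.
\end{lemma}

\begin{proof}
In this proof, $M$ denotes constants which may depend on $u$ and $t_1$. The functions $|\Delta u_0|$, $|\nabla u_0|^q$ and $u_0^p$ are bounded by $M(1+|x|)^{-\gamma-1}$. Since $\zeta=u-u_0$ is bounded in $W^{1,\infty}$ on $[0,t_1]$, it follows that
\[
|\partial_t\zeta-\Delta\zeta|\le M\big(|\zeta|+|\nabla\zeta|+(1+|x|)^{-\gamma-1}\big),\qquad \zeta(\cdot,0)=0 .
\]
The bounded weight $\omega_n(x)=\min(n,(1+|x|)^{\gamma+1})$ satisfies $\omega_n(x)\le(1+|x-x'|)^{\gamma+1}\omega_n(x')$. By Duhamel's formula, $D_n(t)=\|\omega_n(|\zeta|+|\nabla\zeta|)(t)\|_{L^\infty}$ therefore obeys
\[
D_n(t)\le M\int_0^t(t-t')^{-1/2}\big(D_n(t')+1\big)\,dt',
\]
with $M$ independent of $n$. Iterating once, applying Gronwall's lemma and letting $n\to\infty$, we get $|\zeta|+|\nabla\zeta|\le M(1+r)^{-\gamma-1}$. Now $u_0$ and $|\partial_ru_0|$ are equivalent to positive multiples of $r^{1-\gamma}$ and $r^{-\gamma}$. Hence $u/u_0\to1$ and $u_r/\partial_ru_0\to1$ uniformly. This proves the lemma, because $g=-u^{-p}u_r/(2r)$.
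\end{proof}

\subsection{The equations}
Since $du/dv=-u^p$ and $u^{p-1}=1/((p-1)v)$, equation \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
v_t=v_{rr}+\frac{N-1}{r}v_r-1-H(X),\qquad H(X)=\frac{p}{p-1}X+\mu\Big(\frac X{p-1}\Big)^{q/2}.
\end{equation}
At the origin, this reads
\begin{equation}\label{eq:m}
m'(t)=-1+2Ng(0,t).
\end{equation}
We define a linear operator and a constant by
\[
\cP=v(r,t)\Big(\partial_t-\partial_r^2-\frac{N+1}{r}\partial_r\Big),\qquad a=\mu\,q(q-1)2^{q-1}(p-1)^{-q/2}.
\]
Consider a point where $r,t,g>0$. Differentiating \eqref{eq:v} in $r$, multiplying by $v/(2r)$ and using $X=4r^2g^2/v$, we find
\[
\cP g=-\frac{XH'(X)}{\xi^2}\cdot\frac{rX_r}{2X}
=-\gamma\big(a\,\xi^{q-2}g^q+2q\,g^2\big)\Big(1-Z+\frac{rg_r}{g}\Big).
\]
We define $h$ by $g=h^{-\gamma}$. Then $\cP g=-\gamma h^{-\gamma-1}\big(\cP h+(\gamma+1)vh_r^2/h\big)$. As $\gamma q=\gamma+1$, we obtain
\begin{equation}\label{eq:h}
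\cP h=\big(a\,\xi^{q-2}+2q\,h^{1-\gamma}\big)\Big(1-Z-\gamma\frac{rh_r}{h}\Big)-(\gamma+1)\frac{vh_r^2}{h}.
\end{equation}

\subsection{The corrector}
Let $\rho(\xi)=\xi^{N+1}e^{-\xi^2/4}$ and
\[
\lambda=\frac{a\int_0^\infty\xi^{q-2}\rho\,d\xi}{\int_0^\infty\rho\,d\xi}
=\frac{a}{2N(4\pi)^{N/2}}\int_{\R^N}|y|^qe^{-|y|^2/4}\,dy .
\]
The second equality comes from $\int_0^\infty\rho\,d\xi=2N\int_0^\infty\xi^{N-1}e^{-\xi^2/4}d\xi$. Since $a/2=2^{1/\gamma}(p-1)^{\frac1{p+1}}\mu p/(p+1)^2$, comparison with \eqref{eq:b} gives
\begin{equation}\label{eq:blambda}
b=(p-1)\lambda^{-\gamma}.
\end{equation}

\begin{lemma}[The corrector]\label{lem:psi}
Equation \eqref{eq:psi} has a solution $\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\psi'(0)=0$ and
\[
|\psi(\xi)|\le C\log(1+\xi),\qquad |\psi'(\xi)|\le\frac C{1+\xi},\qquad |\psi''(\xi)|\le C(1+\xi^{q-2}).
\]
\end{lemma}

\begin{proof}
The equation is $(\rho\psi')'=(a\xi^{q-2}-\lambda)\rho$. We take $\psi(0)=0$ and
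\[
\psi'(\xi)=\frac1{\rho(\xi)}\int_0^\xi(a\eta^{q-2}-\lambda)\rho(\eta)\,d\eta
=\frac1{\rho(\xi)}\int_\xi^\infty(\lambda-a\eta^{q-2})\rho(\eta)\,d\eta ,
\]
the two expressions being equal by the choice of $\lambda$. The first is $O(\xi^{q-1})$ for $\xi\le1$. The second is $O(1/\xi)$ for $\xi\ge1$, because $\int_\xi^\infty\rho\sim2\rho(\xi)/\xi$ at infinity. The bound on $\psi$ follows by integration, and the bound on $\psi''$ from \eqref{eq:psi}.
\end{proof}

\section{The existence proof}\label{sec:existence}

Recall that $\ell(v)=A+\lambda\log(1+1/v)$. This function is decreasing, and
\begin{equation}\label{eq:ell}
\ell\ge A,\qquad -v\ell'(v)=\frac\lambda{1+v},\qquad |v^2\ell''(v)|\le\lambda .
\end{equation}
Without an argument, $\ell$ stands for $\ell(v(r,t))$.

\begin{definition}[Trapped solutions]
The solution is \emph{trapped} on a time interval if $2^{-\gamma}\le g\,\ell^\gamma\le2^\gamma$ for all $r\ge0$ and all $t$ in that interval. Equivalently, $g>0$ and $\ell/2\le h\le2\ell$.
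\end{definition}

The precise form of \eqref{eq:key} is the following.

\begin{proposition}[The solution stays trapped]\label{prop:trapped}
There is $C_0>0$ such that, for all large $A$, the solution is trapped on $[0,T)$ and satisfies
\begin{equation}\label{eq:main}
|h-\ell|\le C_0\,\ell^{1-\delta}
\end{equation}
on $[0,\infty)\times[0,T)$.
\end{proposition}

It follows by continuity from an a priori estimate.

\begin{proposition}[A priori estimate]\label{prop:apriori}
There are $C_0,A_1>0$ with the following property. If $A\ge A_1$ and the solution is trapped on $[0,t_1]$ for some $t_1\in[0,T)$, then \eqref{eq:main} holds on $[0,\infty)\times[0,t_1]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:trapped}, assuming Proposition \ref{prop:apriori}]
By Lemma \ref{lem:infinity}, $g\ell^\gamma\to1$ as $r\to\infty$, locally uniformly in $t$. Hence $t\mapsto g\ell^\gamma$ is continuous from $[0,T)$ to $L^\infty(0,\infty)$. Consider the set of $t_1\in[0,T)$ such that the solution is trapped on $[0,t_1]$. It is closed in $[0,T)$. For large $A$ it contains $0$, since $h=A$ and $A\le\ell\le A+\lambda\log5$ at $t=0$. It is also open, since \eqref{eq:main} gives $|h/\ell-1|\le C_0A^{-\delta}\le\frac14$ for large $A$. So it is the whole of $[0,T)$.
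\end{proof}

To prove Proposition \ref{prop:apriori}, we first integrate the bounds on $g$. We write
\[
\theta=1-\frac mv .
\]

\begin{lemma}[Properties of trapped solutions]\label{lem:rough}
Let $A$ be large and let the solution be trapped on $[0,t_1]$. Then $t_1<\frac12$, and for $r>0$ and $0\le t\le t_1$,
\begin{gather}
-1\le m'\le-\tfrac12,\qquad m\le v\le m+r^2\le1+r^2,\qquad 0\le\theta<1,\label{eq:r1}\\
\xi^2\le C\theta\ell^\gamma,\qquad Z\le C\theta,\qquad Z\xi^{q-2}\le C(\theta+\ell^{-1}),\label{eq:r2}\\
g(0,t)+g+X+H(X)\le C\ell^{-1}.\label{eq:r3}
\end{gather}
\end{lemma}

\begin{proof}
For large $A$ we have $0<g\le(2/A)^\gamma\le1/(4N)$. Together with \eqref{eq:m}, $m(0)=\frac14$ and $m>0$, this gives \eqref{eq:r1} and $t_1<\frac12$.

For fixed $t$, the function $v$ increases with $r$, and $d(r^2)=h^\gamma\,dv$. Thus
\begin{equation}\label{eq:int}
r^2=\int_m^vh^\gamma\,d\sigma ,
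\end{equation}
where $h$ is evaluated at the radius at which $v(\cdot,t)=\sigma$. If $\sigma=m+\tau(v-m)$ with $0<\tau<1$, then $\tau v\le\sigma\le v$, so that $\ell(v)\le\ell(\sigma)\le\ell(v)+\lambda|\log\tau|$. All positive powers of $|\log\tau|$ are integrable on $(0,1)$. Hence
\begin{equation}\label{eq:avg}
\int_m^v\ell(\sigma)^\gamma\,d\sigma=(v-m)\,\ell(v)^\gamma\big(1+O(\ell(v)^{-1})\big).
\end{equation}
As $h\le2\ell$, \eqref{eq:int} and \eqref{eq:avg} give $\xi^2\le C\theta\ell^\gamma$, and then $Z=\xi^2g\le C\theta$. Moreover, $Z\xi^{q-2}=g\xi^q$ is at most $Z$ if $\xi\ge1$, and at most $g\le C\ell^{-1}$ if $\xi\le1$. This proves \eqref{eq:r2}.

Finally, $g$, $X=4Zg$ and $g(0,t)$ are all $O(\ell^{-\gamma})$, the last because $\ell(m)\ge\ell(v)$. So $H(X)=O(\ell^{-\gamma q/2})$, and \eqref{eq:r3} follows from $\gamma>\gamma q/2>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
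We show that $h$ stays between the barriers $\Lambda\pm K\Gamma$, where $K\ge1$ is a constant chosen in Step 2 and
\[
\Lambda=\ell-\psi(\xi),\qquad \Gamma=\ell^{1-\delta}+\theta+2t+e^{-r}.
\]
All errors are measured by the positive function
\[
E=\ell^{-\delta}+\theta+v,\qquad\text{which satisfies}\qquad \ell^{-1}\le A^{\delta-1}E .
\]
The first three terms of $\Gamma$ absorb the three terms of $E$. The last one prevents contact at $r=0$.

\medskip\noindent
\emph{Step 1: The barriers.} We claim that, for large $A$, $r>0$ and $0<t\le t_1$,
\begin{equation}\label{eq:barriers}
|\cP\Lambda-a\xi^{q-2}|\le CE,\qquad \cP\Gamma\ge cE,\qquad (r+\sqrt v)\big(|\Lambda_r|+|\Gamma_r|\big)\le C .
\end{equation}
By \eqref{eq:v}, $\cP v=-v(1+H(X)+4g)$. For a $C^2$ function $f$, the chain rule and \eqref{eq:r3} then give
\begin{equation}\label{eq:chain}
\begin{aligned}
\cP f(v)&=-vf'(v)\big(1+H(X)+4g\big)-v^2f''(v)X\\
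&=-vf'(v)+O(\ell^{-1})\big(|vf'(v)|+|v^2f''(v)|\big).
\end{aligned}
\end{equation}
We apply this with $f(v)=\ell(v)$, $\ell(v)^{1-\delta}$, $v^{-1}$ and $v^{-1/2}$. Using \eqref{eq:ell}, \eqref{eq:m} and \eqref{eq:r3}, we obtain
\begin{align*}
\cP\ell&=\frac{\lambda}{1+v}+O(\ell^{-1}),\\
\cP\ell^{1-\delta}&=\frac{(1-\delta)\lambda}{1+v}\,\ell^{-\delta}+O(\ell^{-1}),\\
\cP\theta&=-m'-m\,\cP v^{-1}=\theta+O(\ell^{-1}),\\
\cP\xi&=r\,\cP v^{-1/2}-\frac{N+1}\xi+2g\xi=\frac\xi2-\frac{N+1}\xi+O(\xi\ell^{-1}).
\end{align*}
Since $\sqrt v\,\xi_r=1-Z$, equation \eqref{eq:psi}, Lemma \ref{lem:psi} and \eqref{eq:r2} yield
\begin{align*}
\cP\psi(\xi)=\psi'\,\cP\xi-(1-Z)^2\psi''
&=\lambda-a\xi^{q-2}+Z(2-Z)\psi''+O(\ell^{-1})\\
&=\lambda-a\xi^{q-2}+O(\theta+\ell^{-1}).
\end{align*}
Therefore $\cP\Lambda-a\xi^{q-2}=-\lambda v/(1+v)+O(\theta+\ell^{-1})=O(E)$, which is the first claim.

Next, $\cP(2t+e^{-r})=v\big(2-e^{-r}+\frac{N+1}re^{-r}\big)\ge v$. Since $\ell^{-\delta}\le\ell^{-\delta}/(1+v)+v$, we get
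\[
\cP\Gamma\ge\frac{(1-\delta)\lambda}{1+v}\,\ell^{-\delta}+\theta+v-C\ell^{-1}\ge\big(2c-CA^{\delta-1}\big)E,
\]
with $2c=\min\big((1-\delta)\lambda,\frac12\big)$. This gives the second claim for large $A$.

For the third claim, the $r$-derivatives of $\ell$, $\ell^{1-\delta}$ and $\theta$ are $O(v_r/v)$, and $(r+\sqrt v)v_r/v=2Z+\sqrt X\le C$. The remaining two terms satisfy
\[
(r+\sqrt v)\,|\partial_r\psi(\xi)|=(1+\xi)|\psi'(\xi)|\,|1-Z|\le C,\qquad (r+\sqrt v)e^{-r}\le(1+2r)e^{-r}\le C .
\]

\medskip\noindent
\emph{Step 2: A strict inequality at critical points.} Let $\Phi$ be either of the two functions $K\Gamma\pm(h-\Lambda)$. Consider a point with $r>0$ and $0<t\le t_1$ at which $\Phi_r=0$. There $|h_r|\le|\Lambda_r|+K|\Gamma_r|$, so \eqref{eq:barriers} gives
\[
\sqrt v\,|h_r|\le CK,\qquad r|h_r|\le CK,\qquad \xi^{q-2}\,r|h_r|\le CK\frac{\xi^{q-1}}{1+\xi}\le CK .
\]
We insert these bounds in \eqref{eq:h}. Using $h\ge\ell/2$, \eqref{eq:r2} and $\delta\le\gamma-1$, we find
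\[
|\cP h-a\xi^{q-2}|\le C\big(Z\xi^{q-2}+\ell^{1-\gamma}+K^2\ell^{-1}\big)\le C\big(1+K^2A^{\delta-1}\big)E .
\]
With \eqref{eq:barriers}, this shows that
\[
\cP\Phi\ge\big[cK-C_1(1+K^2A^{\delta-1})\big]E
\]
at that point, where $c$ and $C_1$ depend neither on $K$ nor on $A$. We now fix $K=\max(1,3C_1/c)$, and then require $A^{1-\delta}\ge K^2$. It follows that
\begin{equation}\label{eq:strict}
\cP\Phi>0\quad\text{at every point of $(0,\infty)\times(0,t_1]$ where }\Phi_r=0 .
\end{equation}

\medskip\noindent
\emph{Step 3: The maximum principle.} At $t=0$ we have $|h-\ell|\le\lambda\log5$ and $\xi\le A^{\gamma/2}$. By Lemma \ref{lem:infinity}, $h-\ell\to0$ and $\xi\to A^{\gamma/2}$ as $r\to\infty$, uniformly on $[0,t_1]$. So $|h-\Lambda|\le C\log A$ both for $t=0$ and for $r$ large. On the other hand, $K\Gamma\ge A^{1-\delta}$. For large $A$, we conclude that $\Phi>0$ for $t=0$, and for $r$ large uniformly in $t\in[0,t_1]$.

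Suppose that $\Phi$ vanishes somewhere in $[0,\infty)\times[0,t_1]$. By compactness there is a first time $t_0>0$ at which this happens, say at $r=r_0$, and $\Phi\ge0$ for $t\le t_0$. By \eqref{eq:origin} and $\psi'(0)=0$, we have $\Phi_r(0,t_0)=-K<0$, which rules out $r_0=0$. Thus $r_0>0$, and at $(r_0,t_0)$ we have $\Phi_r=0$, $\Phi_{rr}\ge0$ and $\Phi_t\le0$. This gives $\cP\Phi\le0$, contradicting \eqref{eq:strict}.

Hence $|h-\Lambda|<K\Gamma$ on $[0,\infty)\times[0,t_1]$. Since $\xi^2\le C\ell^\gamma$ and $\Gamma\le\ell^{1-\delta}+3$, we arrive at
\[
|h-\ell|\le|\psi(\xi)|+K\Gamma\le C\log\ell+K(\ell^{1-\delta}+3)\le C_0\,\ell^{1-\delta}.\qedhere
\]
\end{proof}

\section{Single point blow-up and the profiles}\label{sec:profiles}

We fix $A$ large enough for Proposition \ref{prop:trapped} and Lemma \ref{lem:rough}. From now on, constants may depend on $A$.

\begin{proof}[Proof of Theorem \ref{th:main}]
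\emph{Step 1: Blow-up.} By Lemma \ref{lem:rough}, $T\le\frac12$. By \eqref{eq:r3},
\begin{equation}\label{eq:grad}
|\nabla u|=u^p\sqrt{vX}\le Cu^{\frac{p+1}2}.
\end{equation}
So (F1) shows that $\|u(t)\|_{L^\infty}=((p-1)m(t))^{-1/(p-1)}$ is unbounded. As $m$ decreases, $m(t)\to0$ and $u(0,t)\to\infty$ when $t\to T$.

Let $s=|\log(T-t)|\ge\log2$. By \eqref{eq:r1}, $\frac12(T-t)\le m(t)\le T-t$. For $t\le t'<T$ we thus have $\ell(m(t'))\ge\lambda s$, and so $g(0,t')\le Cs^{-\gamma}$. Integrating \eqref{eq:m} over $(t,T)$, we obtain
\begin{equation}\label{eq:mT}
m(t)=(T-t)\big(1+O(s^{-\gamma})\big).
\end{equation}

\medskip\noindent
\emph{Step 2: Proof of (i).} The left-hand side of (i) is bounded on compact subintervals of $[0,T)$, so we may assume that $s$ is large. With $r=|z|\sqrt{T-t}\,s^\beta$, set
\[
V(z)=\frac{(p-1)\,v(r,t)}{T-t},\qquad w(z)=V(z)^{-\frac1{p-1}}=(T-t)^{\frac1{p-1}}u(r,t).
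\]
Then $\nabla V=2(p-1)s^\gamma g\,z$, and $V(0)=p-1+O(s^{-\gamma})$ by \eqref{eq:mT}.

Suppose first that $|z|^2\le s^{p-1}$. By \eqref{eq:r1}, $\frac12\le v/(T-t)\le1+s^{p-1+\gamma}$, so that $\ell=\lambda s+O(\log s)$. By \eqref{eq:main} and $\delta<1$, we get $h=\lambda s(1+O(s^{-\delta}))$. In view of \eqref{eq:blambda},
\[
\nabla V=2bz\big(1+O(s^{-\delta})\big),\qquad\text{hence}\qquad V=(p-1+b|z|^2)\big(1+O(s^{-\delta})\big).
\]
It follows that $w=\varphi^0\,(1+O(s^{-\delta}))$ and $\nabla w=\nabla\varphi^0\,(1+O(s^{-\delta}))$. Since $\varphi^0\in W^{1,\infty}$, this is the required estimate in this region.

Suppose now that $|z|^2\ge s^{p-1}$. The functions $w$ and $\varphi^0$ are positive and radially decreasing, and both are $O(s^{-1})$ at $|z|^2=s^{p-1}$. So they are $O(s^{-1})$ in the whole region. The same is true of their gradients, because
\[
|\nabla w|=\frac{2Z}{p-1}\,\frac{w}{|z|},\qquad|\nabla\varphi^0|\le\frac2{p-1}\,\frac{\varphi^0}{|z|},
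\]
and $Z\le C$. This proves (i).

In particular, for $|z|=1$ and $x(t)=z\sqrt{T-t}\,s^\beta\to0$, we have
\[
|\nabla u(x(t),t)|\sim|\nabla\varphi^0(z)|\,\big((T-t)s\big)^{-\beta}\to\infty\qquad\text{as }t\to T.
\]
Thus $\nabla u$ also blows up at the origin at time $T$.

\medskip\noindent
\emph{Step 3: Single point blow-up and proof of (ii).} By \eqref{eq:r2}, $r^2\le Cv\,\ell(v)^\gamma$, and the right-hand side tends to $0$ with $v$. Hence, for each $R>1$, $v$ is bounded below by a positive constant on $\{|x|\ge1/R\}\times[0,T)$. By \eqref{eq:grad}, both $u$ and $\nabla u$ are bounded on this set. The origin is therefore their only blow-up point.

On the same set, $\partial_tu-\Delta u$ is bounded. Since $R$ is arbitrary, (F2) shows that $u$ and $\nabla u$ are uniformly continuous on $\{\frac1R\le|x|\le R\}\times[T/2,T)$. So $u(\cdot,t)$ converges in $C^1$ on each annulus to a radial function $u^*$. As $v\le m+r^2$, $v(\cdot,t)$ converges in the same sense to $v^*=(u^*)^{1-p}/(p-1)$, and $0<v^*\le r^2$.

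We now insert \eqref{eq:main} in \eqref{eq:int}, and use \eqref{eq:avg} and $\ell(\sigma)\ge\ell(v)$. This gives the first of the relations
\[
r^2=(v-m)\,\ell^\gamma\big(1+O(\ell^{-\delta})\big),\qquad v_r=2r\,\ell^{-\gamma}\big(1+O(\ell^{-\delta})\big);
\]
the second is \eqref{eq:main} itself. Letting $t\to T$ and then $r\to0$, we find
\[
r^2\sim v^*\big(\lambda|\log v^*|\big)^\gamma,\qquad \frac{rv^*_r}{v^*}\to2 .
\]
Taking logarithms in the first relation yields $\log v^*\sim2\log r$. With \eqref{eq:blambda}, we conclude that
\[
(u^*)^{1-p}=(p-1)v^*\sim\frac{b\,r^2}{(2|\log r|)^\gamma},\qquad
\frac{ru^*_r}{u^*}=-\frac1{p-1}\,\frac{rv_r^*}{v^*}\to-\frac2{p-1}.
\]
This is (ii), and the proof of Theorem \ref{th:main} is complete.
\end{proof}

\end{document}
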